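\documentclass[10pt]{article}
\usepackage{geometry, amsmath, amssymb, amsthm, hyperref}

\title{Stacked Sequences and Polynomial Dedekind Domains\\ by Way of Nearest Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Op}{\mathbb{O}_p}
\newcommand{\oK}{\overline{K}}
\newcommand{\oQp}{\overline{\Q_p}}
\newcommand{\oFp}{\overline{\F_p}}
\newcommand{\uE}{\underline{E}}
\newcommand{\IntQ}{\textnormal{Int}_{\Q}}
\newcommand{\Br}{\textnormal{Br}}
\newcommand{\Gal}{\textnormal{Gal}}
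\newcommand{\Cbr}{\C_p^{\textnormal{br}}}

\begin{document}

\maketitle

\begin{abstract}
Peruginelli proved that every pseudo-convergent sequence of transcendental type in $\oQp$ is equivalent to a strongly stacked one, and hence that strongly stacked sequences define all residually algebraic torsion extensions of $\Z_p$ to $\Q_p(X)$. We give a short proof, valid over any complete discretely valued field, which uses only textbook valuation theory. The sequence is read off from the jumps of the distance from $X$ to the elements of degree at most $d$, and a single chain of inequalities shows that it is strongly stacked. We also prove directly, without stacked sequences, the two principal applications of the theorem: the description of the residually algebraic DVRs of $\Q(X)$ by elements of $\C_p$, and the classification of the Dedekind domains between $\Z[X]$ and $\Q[X]$.

\medskip
\noindent Keywords: stacked sequence, best approximation, residually algebraic extension, Dedekind domain.

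\noindent MSC Primary 12J20, 13F30, 13A18, 13F05, 13F20.
\end{abstract}

\subsection*{Introduction}

Since the work of Ostrowski \cite{Ostr} and Kaplansky \cite{Kap}, valuations of a rational function field have been studied by approximating the variable with a pseudo-convergent sequence of constants. Many sequences define the same valuation, and one would like to choose a sequence which displays its value group and residue field. Alexandru, Popescu and Zaharescu described residually algebraic torsion extensions as limits of valuations given by minimal pairs \cite{APZAll}, and they attached a distinguished Cauchy sequence to each transcendental element of $\C_p$ \cite{APZclosed}.

Peruginelli \cite{Per} introduced stacked sequences in order to treat the non-Cauchy case as well. His main theorem, \cite[Theorem 2.5]{Per}, says that a pseudo-convergent sequence of transcendental type in $\oQp$ can always be replaced by an equivalent strongly stacked sequence $\{s_n\}$. Every residually algebraic torsion extension of $\Z_p$ to $\Q_p(X)$ is then defined by such a sequence, and its value group and residue field are the ascending unions of those of the fields $\Q_p(s_n)$. From this he deduced that the residually algebraic DVRs of $\Q(X)$ over $\Z_{(p)}$ come from elements of $\C_p$, and he classified the Dedekind domains between $\Z[X]$ and $\Q[X]$. Chang and Peruginelli have since extended the first application to base rings with perfect residue field \cite{CPdvr} and the second to Krull domains \cite{CPkrull}.

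The purpose of this note is to simplify the proofs. In \cite{Per} the sequence is built recursively, and the required properties are checked by an induction with several cases. The argument relies on Kaplansky's description of immediate extensions, on an equivalence criterion from \cite{PS}, and on the finiteness of the set of extensions of $\Q_p$ of given degree. The inclusions between the value groups and between the residue fields come from the fundamental principle of \cite{PZ,KhaSa}. We use none of these results. We consider instead, for all $d$ at once, the number
$$\mu_d=\max\{v(X-c)\mid [\Q_p(c):\Q_p]\leq d\},$$
and we pick one maximizing $c$ each time $\mu_d$ takes a new value. That the resulting sequence is strongly stacked is the single line \eqref{oneline}.

For the DVRs, both \cite{Per} and \cite{CPdvr} produce a sequence of minimal pairs and prove that it converges by bounding the ramification in a compositum. We observe instead that the completion of $\Q(X)$ is finite over a subfield of $\C_p$, and so lies in $\C_p$. For the Dedekind domains, evaluation at a point nearest to $X$ replaces the appeal to the theory of Pr\"ufer intersections in \cite{PerPrufer}.

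Several ingredients are borrowed. Best approximations of bounded degree go back to Okutsu \cite{Ok} and to \cite{PZ,APZclosed}, and the recursion in \cite{Per} selects them too; see \cite{Nov} for the related passage from key polynomials to minimal pairs and pseudo-convergent sequences. Lemma \ref{evaluation} is a standard computation, found also in the proof of \cite[Proposition 2.7]{Per}. The valuation in Lemma \ref{dictionary}~b) is that of \cite[Theorem 2]{Kap}. Lemma \ref{nearest} combines the bound on denominators used in \cite[Lemma 1.2]{Per} with the classical fact that a limit of elements of bounded degree is algebraic. The expansion in the proof of Theorem \ref{DVR} comes from the structure theory of complete DVRs \cite[Chapter II]{Serre}, and for finite residue fields the passage to the completion is in \cite{PerTransc}. All of these steps are proved below.

Section \ref{prelim} translates statements about pseudo-convergent sequences into statements about the distance to a point. The main theorem is Theorem \ref{main} in \S\ref{overK}, and it is followed by the description of the value group and residue field. In \S\ref{overQ} we treat $\Q(X)$ and its DVRs, and in Section \ref{Ded} the Dedekind domains.

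\section{Preliminaries}\label{prelim}

Let $K$ be a field, complete for a valuation $v$ with value group $\Z$ and valuation domain $V$. The case considered in \cite{Per} is $K=\Q_p$, $V=\Z_p$. We fix an algebraic closure $\oK$ and write $\deg c=[K(c):K]$ for $c\in\oK$. All valuations are real valued. We use the following textbook facts (\cite[Chapter VI]{Bourb}, \cite[Chapter II, \S4]{Neu}).
\begin{itemize}
\item[(F1)] A valuation extends to any algebraic extension. The new value group is torsion over the old one, and the new residue field is algebraic over the old one. Completion changes neither.
\item[(F2)] For a complete field the extension is unique. Thus $K$-conjugate elements have the same value, and $v(c)\in\frac{1}{\deg c}\Z$ for $0\neq c\in\oK$. The value group of $\oK$ is $\Q$, and its residue field is algebraically closed.
\item[(F3)] In a valued field extending $K$, every finite-dimensional $K$-subspace is closed.
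\end{itemize}
A valuation domain $W$ of $K(X)$ with $W\cap K=V$ is a \emph{torsion} extension of $V$ if it is defined by a $\Q$-valued valuation extending $v$. It is \emph{residually algebraic} if its residue field is algebraic over that of $V$. The same terms apply to extensions of $\Z_{(p)}$ to $\Q(X)$.

\subsection{The distance to a point}

By a \emph{point} we mean an element $x$ of a valued field $(\Omega,v)$ extending $\oK$. Given a point $x$, we set
$$\rho(c)=v(x-c),\qquad c\in\oK.$$
For $a,c\in\oK$ the ultrametric inequality gives
\begin{equation}\label{ultra}
v(a-c)\geq\min\{\rho(a),\rho(c)\},\quad\text{with equality if }\rho(a)\neq\rho(c).
\end{equation}
If $x\in\oK$, then $\rho$ attains the maximum $\infty$ at $x$. If $x\notin\oK$, then $x$ is transcendental over $\oK$, and we put $V_x=\{\phi\in K(X)\mid v(\phi(x))\geq0\}$.

For nonzero $y,z\in\Omega$ we write $y\sim z$ if $v(y-z)>v(z)$, that is, if $y/z$ is a unit with residue $1$. This equivalence relation respects products and quotients. Equivalent elements have the same value, and equivalent units have the same residue.

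\begin{Lem}\label{evaluation}
Let $x\notin\oK$ be a point, $s\in\oK$ and $0\neq\phi\in\oK(X)$. If $\rho(s)>\rho(c)$ for every zero or pole $c\in\oK$ of $\phi$, then $\phi(s)\sim\phi(x)$.
\end{Lem}
\begin{proof}
The inequality $\rho(s)>\rho(c)$ says that $s-c\sim x-c$. Now split the numerator and denominator of $\phi$ into linear factors.
\end{proof}

\subsection{Pseudo-convergent sequences}

We follow the terminology of \cite[\S1.1]{Per}. A sequence $E=\{s_n\}_{n\in\N}\subset\oK$ is \emph{pseudo-convergent} if its \emph{gauge} $\delta_n=v(s_{n+1}-s_n)$ is strictly increasing. In that case $v(s_m-s_n)=\delta_n$ for $m>n$. It is of \emph{transcendental type} if $v(f(s_n))$ is eventually constant for each $f\in\oK[X]$. We put
$$V_E=\{\phi\in K(X)\mid v(\phi(s_n))\geq0\text{ for all large }n\},\qquad
\Br(E)=\{b\in\oK\mid v(b)>\delta_n\text{ for all }n\}.$$
For $K=\Q_p$, the ring $V_E$ is the ring $\Z_{p,E}$ of \cite{Per}. A second pseudo-convergent sequence $E'=\{s'_n\}$ is \emph{equivalent} to $E$ if $\Br(E)=\Br(E')$ and, for each $k$, we have $v(s_i-s'_j)>\delta_k$ for all large $i$ and $j$.

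We say that a sequence $\{s_n\}\subset\oK$ \emph{approaches} a point $x$ if $\rho(s_n)$ is strictly increasing and, for each $c\in\oK$, eventually exceeds $\rho(c)$. Then $\rho$ has no maximum, so $x\notin\oK$.

\begin{Lem}\label{dictionary}
\textnormal{a)} A sequence $E=\{s_n\}$ which approaches $x$ is pseudo-convergent of transcendental type, its gauge is $\{\rho(s_n)\}$, and $V_E=V_x$. Any two sequences which approach $x$ are equivalent.

\textnormal{b)} Every pseudo-convergent sequence $\{s_n\}\subset\oK$ of transcendental type approaches some point.
\end{Lem}
\begin{proof}
a) By \eqref{ultra}, $v(s_{n+1}-s_n)=\rho(s_n)$. By Lemma \ref{evaluation}, each nonzero $\phi\in\oK(X)$ satisfies $v(\phi(s_n))=v(\phi(x))$ for large $n$. This proves the first sentence. If $E'=\{s'_n\}$ also approaches $x$, then each of the two gauges eventually exceeds any given term of the other. Hence $\Br(E)=\Br(E')$, and $v(s_i-s'_j)\geq\min\{\rho(s_i),\rho(s'_j)\}>\rho(s_k)$ for large $i,j$.

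b) For $0\neq f\in\oK[X]$ define $v(f)$ to be the eventual value of $v(f(s_n))$, which is finite because the $s_n$ are distinct. The valuation axioms are inherited from $\oK$, so we obtain a valuation on $\Omega=\oK(X)$. For $x=X$ we have $\rho(s_n)=\delta_n$. Given $c\in\oK$, choose $n$ with $v(s_n-c)=v(s_{n+1}-c)=\rho(c)$. Then $\rho(c)\leq\delta_n<\delta_{n+1}$.
\end{proof}

\section{Stacked pseudo-convergent sequences}\label{stackedsect}

\subsection{Residually algebraic torsion extensions of $V$}\label{overK}

\begin{Def}[{\cite[Definition 2.1]{Per}}]
Let $E=\{s_n\}_{n\geq0}\subset\oK$ with $s_0\in K$, and put $\delta_n=v(s_{n+1}-s_n)$. The sequence $E$ is \emph{strongly stacked} if, for all $n\geq0$ and $c\in\oK$:
\begin{itemize}
\item[i)] $\deg s_n<\deg s_{n+1}$;
\item[ii)] if $\deg c<\deg s_{n+1}$, then $v(s_{n+1}-c)\leq\delta_n$;
\item[iii)] if $\deg c<\deg s_n$, then $v(s_n-c)<\delta_n$.
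\end{itemize}
It is \emph{stacked} if i) and iii) hold for all $n$ and $c$.
\end{Def}

We first show that a point has a nearest element in each bounded degree.

\begin{Lem}\label{nearest}
For every point $x$ and every $d\geq1$, the function $\rho$ attains a maximum on the set $A_d=\{c\in\oK\mid\deg c\leq d\}$.
\end{Lem}
\begin{proof}
Suppose not. Then $x\notin A_d$, and there are $c_1,c_2,\ldots\in A_d$ with $\rho(c_i)$ strictly increasing. We may assume that they all have the same degree $m$. By \eqref{ultra} and (F2),
$$\rho(c_i)=v(c_{i+1}-c_i)\in\tfrac{1}{(d^2)!}\Z,$$
so $\rho(c_i)\to\infty$. Let $f_i$ be the minimal polynomial of $c_i$ over $K$. For large $i$ all its roots have value $v(c_i)=v(x)$, and therefore
$$v(f_i(x))\geq\rho(c_i)+(m-1)v(x)\longrightarrow\infty.$$
Thus $x^m$ is the limit of the elements $x^m-f_i(x)$ of $K+Kx+\cdots+Kx^{m-1}$. This space is closed by (F3), so it contains $x^m$. Hence $x\in A_d$, a contradiction.
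\end{proof}

\begin{Prop}\label{jumps}
Let $x$ be a point such that $\rho$ has no maximum on $\oK$. Then some strongly stacked sequence approaches $x$.
\end{Prop}
\begin{proof}
Let $\mu_d$ be the maximum of $\rho$ on $A_d$. By hypothesis, the sequence $\mu_1\leq\mu_2\leq\cdots$ is not eventually constant. Let $\delta_0<\delta_1<\cdots$ be its distinct values, let $d_n$ be the first index at which $\delta_n$ occurs, and choose $s_n\in A_{d_n}$ with $\rho(s_n)=\delta_n$. Then $\{s_n\}$ approaches $x$, and $v(s_{n+1}-s_n)=\delta_n$ by \eqref{ultra}. The minimality of $d_n$ gives $\deg s_n=d_n$. Since $1=d_0<d_1<\cdots$, we have $s_0\in K$ and i) holds.

If $\deg c<d_{n+1}$, then $\rho(c)\leq\delta_n<\rho(s_{n+1})$, so by \eqref{ultra}
\begin{equation}\label{oneline}
v(s_{n+1}-c)=\rho(c)\leq\delta_n<\delta_{n+1}.
\end{equation}
This is both ii) for $n$ and iii) for $n+1$. Condition iii) for $n=0$ is vacuous.
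\end{proof}

For $K=\Q_p$, the following statement is \cite[Theorem 2.5]{Per}.

\begin{Thm}\label{main}
Every pseudo-convergent sequence of transcendental type in $\oK$ is equivalent to a strongly stacked sequence. Every residually algebraic torsion extension $W$ of $V$ to $K(X)$ is equal to $V_E$ for a strongly stacked sequence $E\subset\oK$.
\end{Thm}
\begin{proof}
A sequence as in the first assertion approaches a point $x$, by Lemma \ref{dictionary}~b). By Proposition \ref{jumps} so does a strongly stacked sequence, and the two are equivalent by Lemma \ref{dictionary}~a).

For the second assertion, extend the valuation of $W$ to $\Omega=\oK(X)$ and let $x=X$, so that $W=V_x$. By (F1) and (F2), $\Omega$ has the same value group and residue field as $\oK$. So for each $c\in\oK$ there is $b\in\oK$ with $b\sim x-c$, which means that $\rho(c+b)>\rho(c)$. Thus $\rho$ has no maximum. Proposition \ref{jumps} gives a strongly stacked $E$ approaching $x$, and $V_E=V_x$ by Lemma \ref{dictionary}~a).
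\end{proof}

Lemma \ref{evaluation} also yields the inclusions to which stacked sequences owe their name, together with \cite[Lemma 2.3 and Proposition 2.7]{Per}.

\begin{Prop}\label{unions}
Let $E=\{s_n\}$ be a stacked sequence, and let $\Gamma_n$ and $k_n$ be the value group and the residue field of $K(s_n)$. Then $E$ is pseudo-convergent of transcendental type, $\Gamma_n\subseteq\Gamma_{n+1}$ and $k_n\subseteq k_{n+1}$ for all $n$, and $V_E$ has value group $\bigcup_n\Gamma_n$ and residue field $\bigcup_nk_n$.
\end{Prop}
\begin{proof}
Condition iii) with $c=s_{n-1}$ gives $\delta_{n-1}<\delta_n$. If $\deg c<\deg s_n$, it also gives $v(s_m-c)=v(s_n-c)$ for all $m\geq n$. Since $\deg s_n\to\infty$, the sequence $E$ is pseudo-convergent of transcendental type. By Lemma \ref{dictionary} it approaches a point $x$, with $V_E=V_x$ and $\rho(s_n)=\delta_n$.

A nonzero element of $K(s_n)$ has the form $f(s_n)$, where $f\in K[X]$ has degree less than $\deg s_n$. By iii), each root $c$ of $f$ satisfies $\rho(c)=v(s_n-c)<\delta_n$. Hence Lemma \ref{evaluation} gives
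$$f(s_n)\sim f(x)\sim f(s_{n+1}).$$
So the value group and residue field of $K(s_n)$ are contained in those of $K(s_{n+1})$ and in those of $K(x)$. Conversely, by the same lemma, a nonzero $\phi(x)\in K(x)$ satisfies $\phi(x)\sim\phi(s_n)\in K(s_n)$ for large $n$.
\end{proof}

\subsection{Extensions of $\Z_{(p)}$ and DVRs of $\Q(X)$}\label{overQ}

From now on $K=\Q_p$. The completion $\C_p$ of $\oQp$ is algebraically closed \cite[Chapter III]{Kob}. We denote its valuation domain by $\Op$, and by $\Cbr$ the set of $\alpha\in\C_p$ such that $\Q_p(\alpha)$ has discrete value group. For $\alpha\in\C_p$ and a pseudo-convergent sequence $E\subset\oQp$, we set
$$\Z_{(p),\alpha}=\{\phi\in\Q(X)\mid\phi(\alpha)\in\Op\},\qquad\Z_{(p),E}=V_E\cap\Q(X).$$

A torsion extension $W$ of $\Z_{(p)}$ to $\Q(X)$ determines a point as follows. Let $L$ be the completion of $\Q(X)$ with respect to $W$, and let $\Omega$ be the completion of an algebraic closure of $L$. The closure of $\Q$ in $L$ is $\Q_p$, so by (F2) we may regard $\oQp$ and its closure $\C_p$ as valued subfields of $\Omega$. The image $x\in L$ of $X$ will be called \emph{the point of $W$}. It is transcendental over $\Q$, and $W=\{\phi\in\Q(X)\mid v(\phi(x))\geq0\}$.

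Over $\Q$ the main theorem takes the following form (compare \cite[Proposition 2.24]{Per}).

\begin{Cor}
Let $W$ be a residually algebraic torsion extension of $\Z_{(p)}$ to $\Q(X)$, with ramification index $e$ and residue degree $f$. If $ef<\infty$, then $W=\Z_{(p),\alpha}$ for some $\alpha\in\oQp$ transcendental over $\Q$. If $ef=\infty$, then $W=\Z_{(p),E}$ for a strongly stacked sequence $E\subset\oQp$, and $W$ has value group $\bigcup_n\Gamma_n$ and residue field $\bigcup_nk_n$.
\end{Cor}
\begin{proof}
Let $x$ be the point of $W$. If $x\in\oQp$, then $W=\Z_{(p),x}$ and $ef\leq\deg x$. Suppose that $x\notin\oQp$. By (F1), $\Omega$ has the same value group and residue field as $\oQp$. As in the proof of Theorem \ref{main}, $V_x=V_E$ for a strongly stacked $E=\{s_n\}$, and so $W=\Z_{(p),E}$. Since $\Q(x)\subseteq\Q_p(x)\subseteq L$, the rings $W$ and $V_x$ have the same value group and residue field, and these are given by Proposition \ref{unions}. In particular $ef\geq[\Gamma_n:\Z][k_n:\F_p]=\deg s_n$ for all $n$, so $ef=\infty$.
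\end{proof}

When $ef<\infty$, we may still write $W=\Z_{(p),E}$ with $E=\{\alpha+p^n\}$. For this sequence the chains $\{\Gamma_n\}$ and $\{k_n\}$ are constant.

The next result is \cite[Corollary 2.28]{Per}. Its proof is independent of \S\ref{overK}.

\begin{Thm}\label{DVR}
Let $W$ be a DVR of $\Q(X)$ which extends $\Z_{(p)}$ and is residually algebraic. Then $W=\Z_{(p),\alpha}$ for some $\alpha\in\Cbr$ transcendental over $\Q$, and $\alpha\in\oQp$ exactly when the residue field of $W$ is finite.

Two elements $\alpha,\beta\in\C_p$ satisfy $\Z_{(p),\alpha}=\Z_{(p),\beta}$ if and only if they are conjugate under $\Gal(\oQp/\Q_p)$, acting on $\C_p$ by continuity.
\end{Thm}
\begin{proof}
Let $x\in L$ be the point of $W$, let $\pi$ be a uniformizer of $L$, and write $v(\pi)=1/e$. Let $T$ consist of $0$ and the roots of unity in $L$ of order prime to $p$. The residue field of $L$ is algebraic over $\F_p$, so by Hensel's lemma every residue class is represented in $T$. The elements $p^j\pi^i$, with $j\in\Z$ and $0\leq i<e$, take every value in $\frac1e\Z$. By successive approximation, every element of $L$ can therefore be written as
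$$\sum_{i=0}^{e-1}\Big(\sum_{j\geq j_0}\zeta_{ij}p^j\Big)\pi^i,\qquad\zeta_{ij}\in T.$$
Hence $[L:F]\leq e$, where $F$ is the closure of $\Q_p(T)$ in $L$. Since $F\subseteq\C_p$ and $\C_p$ is algebraically closed, $L\subseteq\C_p$. Thus $\alpha=x$ lies in $\Cbr$, and $W=\Z_{(p),\alpha}$. If the residue field is finite, then $T$ is finite, so $L$ is finite over $\Q_p$ and $\alpha\in\oQp$. Conversely, a finite extension of $\Q_p$ has finite residue field.

The Galois group acts by isometries, so conjugate elements define the same ring. For the converse, note that $\Z_{(p),\alpha}$ determines $v(g(\alpha))$ for all $g\in\Q[X]$: for integers $m$ and $n\geq1$, we have $v(g(\alpha))\geq m/n$ if and only if $g^n/p^m\in\Z_{(p),\alpha}$. So if $\Z_{(p),\alpha}=\Z_{(p),\beta}$, then $\alpha\mapsto\beta$ defines an isometric isomorphism $\Q(\alpha)\to\Q(\beta)$. It extends to the closures of these fields in $\C_p$, fixing $\Q_p$, and then to the algebraic closures of the latter in $\C_p$, isometrically by (F2). Its restriction $\sigma$ to $\oQp$ lies in $\Gal(\oQp/\Q_p)$, and $\sigma(\alpha)=\beta$ by continuity.
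\end{proof}

\begin{Rem}
The first paragraph of the proof works over any DVR with perfect residue field, which is the setting of \cite{CPdvr}. Let $K$ be the completion of its quotient field. By Hensel's lemma, a set of generators of the residue field extension lifts to elements of $L$ algebraic over $K$. One takes for $F$ the closure of the field which these generate over $K$, chooses the representatives $T$ in $F$, and replaces $p$ by a uniformizer of $K$.
\end{Rem}

\section{Polynomial Dedekind domains}\label{Ded}

The prime $p$ now varies, and we write $v_p$ for the valuation of $\C_p$. Let $\uE=(E_p)_p$ be a family of finite, possibly empty, sets $E_p\subset\Op$ of elements transcendental over $\Q$. In the notation of \cite{Per}, we put
$$\IntQ(\uE,\mathcal O)=\{f\in\Q[X]\mid f(E_p)\subseteq\Op\text{ for all }p\}.$$
We call $\uE$ \emph{polynomially factorizable} if, for each nonzero $g\in\Z[X]$, there are only finitely many $p$ such that $v_p(g(\alpha))>0$ for some $\alpha\in E_p$. In \cite[Definition 3.2]{Per} it is required instead that, for each such $g$ and each choice of elements $\alpha_p$ in the nonempty sets $E_p$, there be integers $n,d\geq1$ with $nv_p(g(\alpha_p))=v_p(d)$ for all these $p$. The two conditions agree, because the $v_p(g(\alpha_p))$ are nonnegative rationals, so that $n$ and $d$ exist exactly when almost all of them vanish.

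To apply Theorem \ref{DVR} we need to know that the residue fields are algebraic.

\begin{Lem}\label{algebraic}
Let $R$ be a Dedekind domain with $\Z[X]\subseteq R\subseteq\Q[X]$, and let $P$ be a maximal ideal of $R$ containing $p$. Then $R/P$ is algebraic over $\F_p$.
\end{Lem}
\begin{proof}
Let $x$ be the point of the DVR $R_P$. Suppose that $\rho$ has no maximum on $\oQp$. For $f\in R\setminus P$, Lemma \ref{evaluation} gives $s\in\oQp$ with $f(x)\sim f(s)$, so the residue of $f$ lies in $\oFp$.

Suppose instead that $\rho$ attains its maximum at $a\in\oQp$. By \eqref{ultra}, $v(a-c)\geq v(x-c)$ for all $c\in\oQp$, and so $v(f(a))\geq v(f(x))$ for all $f\in\Q[X]$. Evaluation at $a$ therefore induces a ring homomorphism $R/P\to\oFp$. It is injective because $R/P$ is a field.
\end{proof}

We can now prove \cite[Theorem 3.4]{Per} together with its converse. The converse is contained in \cite[Theorem 3.3]{Per} and, for finitely many primes, goes back to Eakin and Heinzer \cite{EakHei}. As in \cite{Per}, we prove it by showing that the ring is a Krull domain of dimension one. We use two standard facts \cite[\S12]{Mat}: in a Krull domain the minimal primes over a nonzero principal ideal have height one, and a one-dimensional Krull domain is Dedekind.

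\begin{Thm}
A ring $R$ with $\Z[X]\subseteq R\subseteq\Q[X]$ is a Dedekind domain if and only if $R=\IntQ(\uE,\mathcal O)$ for a polynomially factorizable family $\uE$ of finite sets $E_p\subset\Op\cap\Cbr$ of elements transcendental over $\Q$.
\end{Thm}
\begin{proof}
Let $R$ be Dedekind. For each maximal ideal $P$ containing a prime $p$, Lemma \ref{algebraic} and Theorem \ref{DVR} give $R_P=\Z_{(p),\alpha_P}$ with $\alpha_P\in\Cbr$ transcendental over $\Q$. Moreover $\alpha_P\in\Op$, because $X\in R$. Put $E_p=\{\alpha_P\mid p\in P\}$. A nonzero element of $R$ lies in only finitely many maximal ideals, so each $E_p$ is finite and $\uE$ is polynomially factorizable. The localizations at the remaining maximal ideals contain $\Q[X]$. Hence
$$R=\Q[X]\cap\bigcap_p\bigcap_{P\ni p}R_P=\IntQ(\uE,\mathcal O).$$

Conversely, let $R=\IntQ(\uE,\mathcal O)$ with $\uE$ as stated. Then $R$ is the intersection of the DVRs $\Z_{(p),\alpha}$, for $\alpha\in E_p$, and $\Q[X]_{(h)}$, for $h$ irreducible. Each nonzero element of $\Z[X]$, and hence of $\Q(X)$, is a unit in almost all of them, so $R$ is a Krull domain. Let $P$ be a nonzero prime of $R$. If $P\cap\Z=0$, then $R_P$ is a localization of $\Q[X]$ and $P$ has height one.

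Suppose that $p\in P$, and let $f\in R$. The residues of the finitely many elements $f(\alpha)$, $\alpha\in E_p$, lie in some finite field $\F_q$. Then $(f^q-f)^N/p\in R$ for large $N$, so $f^q-f\in P$. Thus every nonzero element of the domain $R/P$ is a root of unity, and $P$ is maximal. Since all primes containing $p$ are maximal, they are all minimal over $pR$ and have height one. So $R$ has dimension one and is Dedekind.
\end{proof}

\end{document}
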